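\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cha}{char}
\newcommand{\X}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
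\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Nori-uniformization of stacks without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the quotients of algebraic spaces by finite group schemes among all quasi-compact and quasi-separated stacks with affine stabilizers. We also determine the rings of global functions for which the criterion of Biswas and Borne holds. In positive characteristic they are the rings of dimension zero; in characteristic zero, the finitely generated ones are those of dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find the range of validity of the uniformization criterion of \cite{BB1}, and to say what replaces the criterion outside this range.

We begin with the criterion itself. An algebraic stack $\X$ over a field $k$ is \emph{Nori-uniformizable} if it carries a torsor under a finite $k$--group scheme whose total space is an algebraic space. Say that $\X$ has \emph{enough} vector bundles of a given class if every representation of every residual gerbe $\cG_x$ is a subquotient of the restriction of a bundle of that class. Building on Noohi's work on the \'etale case \cite{Noohi}, Biswas and Borne proved the equivalence
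\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\X \text{ is Nori-uniformizable}\\
\Longleftrightarrow\quad \X \text{ has enough essentially finite vector bundles,}
\end{gathered}
\end{equation}
the second condition being tested at closed points. They assume that $\X$ is inflexible, pseudo-proper, of finite type and with finite inertia. The first two hypotheses give access to the Nori fundamental gerbe and to its Tannakian description \cite{BV}, on which the proof rests. The abelian variant in \cite{BB2} and the recent application to logarithmic torsors in \cite{Mehidi} both assume properness.

Our method, set up in Section \ref{sec:moduli}, does not use the fundamental gerbe. A finite vector bundle $\cE$ admits a relation $\theta:f(\cE)\simeq g(\cE)$, and we study the stack of all pairs $(\cE,\theta)$. It has finite diagonal and an affine moduli space (Propositions \ref{prop:git} and \ref{prop:relations}). Since a morphism from $\X$ to an affine scheme sees only the ring
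$$R\,=\,\Gamma(\X,\cO_\X)\, ,$$
this ring governs the problem. A first consequence is Theorem \ref{thm:tannaka}: for an inflexible stack, the representations of the fundamental gerbe are the essentially finite vector bundles if and only if $R=k$. This removes pseudo-properness from \cite[Theorem 7.9]{BV}.

Section \ref{sec:unif} contains the main result, Theorem \ref{thm:main}. It applies to every quasi-compact and quasi-separated stack $\X$ with affine stabilizers, and it has three parts.
\begin{enumerate}
\item The equivalence \eqref{star} holds if $R$ has Krull dimension zero. In characteristic zero it also holds if $R$ has transcendence degree at most one. A pseudo-proper stack has $\dim_kR<\infty$, so this contains the theorem of \cite{BB1}.
\item For arbitrary $R$, the stack $\X$ is Nori-uniformizable if and only if it has enough \emph{isotrivially finite} vector bundles. These are the bundles with a relation $\theta$ such that the fibers of $(\cE,\theta)$ do not vary in moduli.
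\item For arbitrary $R$, the stack $\X$ has enough finite vector bundles if and only if there is a finite locally free surjection $X'\lra\X$ from an algebraic space such that $X'\times_\X X'\lra X'$ is finite \emph{free}.
\end{enumerate}
The bounds in the first part are optimal (Theorem \ref{thm:optimal}). In positive characteristic, \emph{every} $k$--algebra of positive dimension is the ring of functions of a tame stack for which \eqref{star} fails. In characteristic zero, so is every finitely generated $k$--algebra of dimension at least two.

We end with some related work. For equivariant bundles on complex analytic spaces with only constant invariant functions, Biswas and O'Sullivan proved that finite bundles have finite monodromy \cite{BO}. This is the closest precedent of Theorem \ref{thm:tannaka}; its proof uses a splitting theorem for tensor categories in characteristic zero. Tonini and Zhang \cite{TZ} describe the fundamental gerbe without properness, using sheaves with stratifications or Frobenius structures. Among our tools, the use of closed orbits to reduce a structure group is familiar from work of Bogomolov and of O'Sullivan (see the references in \cite{BO}). The finite flat coverings come from \cite{KV,DHM}, and the passage from Frobenius periodic bundles to torsors is the method of Lange and Stuhler \cite{LS}.

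\section{Preliminaries}

Throughout, $k$ is a field of arbitrary characteristic. For a $k$--algebra $R$, we write $\dim R$ for the Krull dimension, and $\trdeg R$ for the supremum of the dimensions of the finitely generated subalgebras. The latter is the maximal number of algebraically independent elements of $R$.

Algebraic stacks are those of \cite{SP}, but stacks of finite type are understood to be quasi-separated. Tame stacks are those of \cite{AOV}. \emph{Representable} means representable by algebraic spaces, or equivalently injective on automorphism groups \cite[Tag 04YY]{SP}. On a quasi-separated stack the residual gerbe $\cG_x$ exists at every point $x$, and it is a gerbe over a field $k(x)$ \cite[Theorem B.2]{Rydh}. A representation of a gerbe is a vector bundle on it. A \emph{subbundle} is a subsheaf that is locally a direct summand. A \emph{covering} is a finite locally free surjective morphism.

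A stack is Nori-uniformizable exactly when it has a representable morphism to $\B G$ for some finite $k$--group scheme $G$. The property is therefore stable under finite disjoint unions, and it passes from the target of a representable morphism to the source. It holds if there is an \'etale covering of constant degree $d$ by an algebraic space, as one sees from the associated $S_d$--torsor.

Let $f\neq g$ be polynomials in $\mathbb N[t]$, evaluated on vector bundles by means of $\oplus$ and $\otimes$. A \emph{relation} on a vector bundle $\cE$ is an isomorphism $\theta:f(\cE)\lra g(\cE)$. We denote by $\cR_{f,g}$ the $k$--stack of pairs $(\cE,\theta)$. A vector bundle is \emph{finite} if it admits a relation \cite{Nori}. It is \emph{essentially finite} if it is the kernel of a morphism of finite bundles \cite{BV}.

\begin{definition}
A vector bundle on $\X$ is \emph{isotrivially finite} if it admits a relation for which the image of $|\X|\lra|\cR_{f,g}|$ is a finite set of closed points.
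\end{definition}

\begin{definition}
A covering $u:X'\lra\X$ is \emph{free} if $u^*u_*\cO_{X'}\simeq\cO_{X'}^{\oplus n}$ for some $n$.
\end{definition}

Free coverings are stable under base change. Torsors under finite $k$--group schemes are free coverings. The easy implications of the main theorem come from the next lemma.

\begin{lemma}\label{lem:easy}
Let $u:X'\lra\X$ be a covering of a quasi-separated stack by an algebraic space, and put $\cP=u_*\cO_{X'}$.
\begin{enumerate}
\item Every representation of rank $m$ of a residual gerbe $\cG_x$ embeds in the restriction of $\cP^{\oplus m}$.
\item If $u$ is free, then $\cP^{\oplus m}$ is finite. If $u$ is a torsor under a finite $k$--group scheme $G$, then $\cP^{\oplus m}$ is isotrivially finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v:X'_x\lra\cG_x$ be the base change of $u$. Choose a point of $\cG_x$ over a finite extension $K$ of $k(x)$. Its stabilizer acts freely on the fiber $T$ of $v$, a non-empty finite $K$--scheme, and is therefore finite. So $T\lra X'_x$ is a covering, and $X'_x$ is an Artinian scheme. For a representation $V$ of rank $m$ the bundle $v^*V$ is then free, and $V$ embeds in $v_*v^*V\simeq (v_*\cO)^{\oplus m}$.

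(2) If $u$ is free of degree $n$, then $\cP\otimes\cP\simeq u_*u^*\cP\simeq\cP^{\oplus n}$. Hence $\cP^{\oplus m}$ has a relation with $f=t^2$ and $g=mnt$. For a $G$--torsor we may take the relation pulled back from $\B G$. The image of $|\X|$ is then a $k$--point of $\cR_{f,g}$, which is closed by Propositions \ref{prop:git} and \ref{prop:relations} below.
\end{proof}

\section{Moduli of finite vector bundles}\label{sec:moduli}

\subsection{Stable quotients}

\begin{definition}
A \emph{stable quotient} is a stack $\cM=[U/G]$, where $U$ is an affine $k$--scheme of finite type and $G$ is a finite product of general linear groups acting with finite stabilizers. We write $M=\spec\cO(U)^G$. Given a morphism $\spec R\lra M$, we put $\cM_R=\cM\times_M\spec R$.
\end{definition}

A stack that is affine and of finite type over a stable quotient is a stable quotient. So are finite products of stable quotients, and also finite disjoint unions: let $G_1\times G_2$ act on $(U_1\times G_2)\sqcup(G_1\times U_2)$.

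\begin{proposition}\label{prop:git}
A stable quotient $\cM$ has finite diagonal, $M$ is of finite type, and $\cM\lra M$ is a coarse moduli space, in particular a proper universal homeomorphism. There is a free covering $Z\lra\cM$, where $Z$ is a scheme finite over $M$.
\end{proposition}

\begin{proof}
All geometric orbits have dimension $\dim G$, so they are closed, and all points of $U$ are properly stable. The first sentence is then standard geometric invariant theory; see \cite[Theorem 1.1, Amplification 1.3, Corollary 2.5]{GIT}, and the appendix to Chapter 1 there for positive characteristic.

A quasi-compact global quotient stack with finite diagonal, whose moduli space has an ample line bundle, admits a finite flat cover by a scheme \cite[Corollary 4.5]{DHM}. Let $u:Z\lra\cM$ be such a covering. The morphism $Z\lra M$ is proper and quasi-finite, so it is finite and $Z$ is affine. Taking disjoint copies over the connected components of $\cM$, we may assume that $u$ has constant degree $r$. We now thicken $Z$ to make the covering free.

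Let $c\in K_0(Z)$ be the class of $u^*u_*\cO_Z$, and let $\tau$ be the additive endomorphism $u^*u_*$ of $K_0(Z)$. The projection formula gives $\tau(c^i)=c^{i+1}$ for $i\geq0$. On an affine scheme, classes of rank zero are nilpotent \cite[Chapter IX, \S4]{Bass}, so $(r-c)^s=0$ for some $s\geq1$. Define $q\in\mathbb Z[t]$ by $tq(t)=r^s-(r-t)^s$. Then $q(c)$ has rank $r^{s-1}$, and
$$\tau(q(c))\,=\,c\,q(c)\,=\,r^s\, .$$

By the theorems of Serre and Bass \cite[Chapter IV]{Bass}, a vector bundle on $Z$ of rank greater than $\dim Z$ has a free summand of rank one, and it is free if it is stably free. Choose $\ell$ with $\ell r^{s-1}-1>\dim Z$. By the first theorem, $\ell q(c)-1$ is the class of a vector bundle $\mathcal F$. The bundle $u^*u_*(\cO_Z\oplus\mathcal F)$ has class $\ell r^s$, so it is free by the second.

Let $Z'$ be the spectrum of $\cO_Z\oplus\mathcal F$, with $\mathcal F$ an ideal of square zero, and let $u':Z'\lra Z\lra\cM$ be the composite. Then $u'^*u'_*\cO_{Z'}$ is the pullback of $u^*u_*(\cO_Z\oplus\mathcal F)$. Hence $u'$ is a free covering.
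\end{proof}

\subsection{The stack of relations}

\begin{proposition}\label{prop:relations}
The stack $\cR_{f,g}$ is a stable quotient.
\end{proposition}

\begin{proof}
The rank of a bundle with a relation is a root of $f-g$. So $\cR_{f,g}$ is a finite disjoint union of stacks $[U_n/\GL_n]$, where $U_n$ is the affine variety of linear isomorphisms $f(k^n)\lra g(k^n)$. To see that the stabilizers are finite, we may assume that $k$ is algebraically closed.

Suppose that $\lambda:\mathbb G_m\lra\GL_n$ fixes a point of $U_n$. The character $\chi\in\mathbb Z[z,z^{-1}]$ of $\lambda$ then satisfies $f(\chi)=g(\chi)$. Being algebraic over $\mathbb Q$, it is constant, and so $\lambda$ is trivial. Thus no stabilizer contains a non-trivial torus.

Let $H$ be the stabilizer of a point with closed orbit. This orbit is affine, so $H^0_{\mathrm{red}}$ is reductive by Matsushima's criterion \cite{Richardson}. It contains no non-trivial torus, hence it is trivial. So closed orbits have dimension $n^2$. Every orbit has a closed orbit in its closure, and therefore has dimension $n^2$ as well.
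\end{proof}

\begin{corollary}\label{cor:subbundle}
Let $\X$ be an algebraic stack, and $R=\Gamma(\X,\cO_\X)$. If $\dim R=0$ or $\trdeg R\leq1$, then every essentially finite vector bundle on $\X$ is a subbundle of a finite one.
\end{corollary}

\begin{proof}
Let $\phi:\cE_1\lra\cE_2$ be a morphism of finite bundles whose kernel is a vector bundle. Choose relations on $\cE_1$ and $\cE_2$. The stack $\cM$ classifying two bundles with such relations, together with a morphism between the bundles, is a vector bundle over $\cR_{f_1,g_1}\times\cR_{f_2,g_2}$. So it is a stable quotient, and $\phi$ is pulled back along a morphism $\X\lra\cM$.

The composite $\X\lra M$ factors through $\spec R_0$, where $R_0=R$ in the first case, and $R_0$ is the image of $\cO(M)$ in $R$ in the second. Take $Z$ as in Proposition \ref{prop:git}, and write $Z\times_M\spec R_0=\spec B$. The algebra $B$ is finite over $R_0$. The pullback of $\phi$ to the covering $\X\times_\cM Z$ of $\X$ comes from $\spec B$. Lemma \ref{lem:kernel}, applied on affine charts of this covering, shows that $\ker\phi$ is a subbundle of $\cE_1$.
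\end{proof}

\subsection{Representations of the fundamental gerbe}

A \emph{finite stack} is a stack presented by a flat groupoid of finite $k$--schemes. By \cite[Theorem 5.7]{BV}, an inflexible stack $\X$ has a morphism $\rho:\X\lra\pi_{\X/k}$ to a profinite gerbe such that
\begin{equation}\label{eq:univ}
\operatorname{Hom}(\pi_{\X/k},\cN)\,\lra\,\operatorname{Hom}(\X,\cN)
\end{equation}
is an equivalence for every finite stack $\cN$. The next theorem is not needed in Section \ref{sec:unif}.

\begin{theorem}\label{thm:tannaka}
Let $\X$ be an inflexible algebraic stack. Then $\rho^*$ is an equivalence from $\Vect\pi_{\X/k}$ to the category of essentially finite vector bundles on $\X$ if and only if $\Gamma(\X,\cO_\X)=k$.
\end{theorem}

\begin{proof}
Necessity is seen on the endomorphisms of the unit object. Assume that $\Gamma(\X,\cO_\X)=k$, and write $\pi=\pi_{\X/k}$. A morphism from $\X$ or from $\pi$ to a stable quotient $\cM$ factors through the fiber over a unique point of $M(k)$. These fibers are finite stacks by Proposition \ref{prop:git}. Hence \eqref{eq:univ} is an equivalence for every stable quotient $\cN$.

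Apply this to $\cR_{f,g}$ and to the total space of its universal bundle. We find that every finite bundle on $\X$ comes from $\pi$, and that
\begin{equation}\label{eq:sections}
\Gamma(\pi,V)\,=\,\Gamma(\X,\rho^*V)
\end{equation}
for every finite bundle $V$ on $\pi$.

An arbitrary representation $V$ of $\pi$ comes from a finite gerbe \cite[\S3]{BV}. Such a gerbe has a covering by the spectrum of a field, and this covering is necessarily free. Using Lemma \ref{lem:easy} twice, we get an exact sequence $0\lra V\lra V_1\lra V_2$ with $V_1$ and $V_2$ finite. The functor $\rho^*$ is exact, so $\rho^*V$ is essentially finite and \eqref{eq:sections} holds for $V$. Applied to internal Homs, this shows that $\rho^*$ is fully faithful. Consequently any morphism of finite bundles on $\X$ comes from $\pi$, and so does its kernel.
\end{proof}

\begin{example}
Let $X$ be the total space of a non-torsion line bundle of degree zero on an elliptic curve. It is inflexible and $\Gamma(X,\cO_X)=k$. It is not pseudo-proper, because the pullback of an ample line bundle has an infinite dimensional space of sections.
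\end{example}

\section{Nori-uniformization of quasi-compact stacks}\label{sec:unif}

\subsection{Nori-uniformization of stable quotients}

In this subsection $\cM$ is a stable quotient, and $\spec R\lra M$ is a morphism of $k$--schemes.

\begin{proposition}\label{prop:dim0}
If $\dim R=0$, then $\cM_R$ is Nori-uniformizable.
\end{proposition}

\begin{proof}
We first assume that $R$ is Artinian and local. Then $\cN=\cM_R$ is Noetherian and has a single point.

If $\cha k=0$, then $\cN$ is a Deligne--Mumford stack. Let $W\lra\cN$ be an \'etale surjection with $W$ affine. The scheme $W$ is quasi-finite over $R$, hence finite. The diagonal of $\cN$ is finite, so $W\lra\cN$ is an \'etale covering, and we are done.

Suppose that $\cha k=p>0$, and let $F$ denote the absolute Frobenius. Let $u$ be a covering of $\cN$ by a scheme, of degree $r$ say, and put $\cP=u_*\cO$. We claim that
\begin{equation}\label{eq:periodic}
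(F^{b})^*\cP\,\simeq\,(F^{b+1})^*\cP\qquad\text{for }b\gg0\, .
\end{equation}
Some power of $F$ factors through $\cN_{\mathrm{red}}$, so it suffices to prove this on $\cN_{\mathrm{red}}$. This stack is the residual gerbe, a finite gerbe over a field $K$. By the Noether--Deuring argument, it even suffices to prove it over an algebraic closure $\overline K$. Indeed, an isomorphism descends to an extension of $K$ of finite degree $d$, its direct image is an isomorphism between $d$--fold direct sums, and the Krull--Schmidt theorem applies.

Over $\overline K$ the gerbe is $\B H$, where $H=H^0\rtimes\Lambda$ with $H^0$ infinitesimal and $\Lambda$ constant. The bundle $\cP$ becomes the ring of functions of a non-empty finite scheme with a free $H$--action. This representation is faithful, and it has a basis permuted freely by $\Lambda$. Pulling back by $F^b$ raises the matrix coefficients to the power $p^b$. This preserves permutation matrices, and for $b\gg0$ it makes $H^0$ act trivially. The result is the free $\overline K[H/H^0]$--module of dimension $r$, which does not depend on $b$. This proves \eqref{eq:periodic}.

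The $\mathbb F_p$--stack of rank $r$ bundles with an isomorphism as in \eqref{eq:periodic} is the quotient of $\GL_r$ by the action of $\GL_r$ given by
$$h\cdot y\,=\,F^{b+1}(h)\,y\,F^b(h)^{-1}\, .$$
The orbit map of $y=1$ is the composite of $F^b$ and the Lang map, so it is finite and faithfully flat. The quotient is therefore $\B G$, where $G$ is the finite group scheme defined by $F^{b+1}(h)=F^b(h)$. We obtain a morphism $\cN\lra\B G_k$. It is representable because the stabilizer acts faithfully on $\cP$.

Now let $R$ be any ring of dimension zero. Let $\mathfrak p\in\spec R$ have image $y\in M$. The maximal ideal of $R_{\mathfrak p}$ consists of nilpotents, so $\cO_{M,y}\lra R_{\mathfrak p}$ factors through an Artinian quotient. By the case already treated, there is a representable morphism $\cM_{R_{\mathfrak p}}\lra\B G$ with $G$ finite over $k$. By finite presentation, it extends over a neighborhood of $\mathfrak p$. Its relative inertia is finite, hence trivial over a smaller neighborhood. The space $\spec R$ is profinite, so it has a finite partition into open subsets over each of which $\cM_R$ is Nori-uniformizable.
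\end{proof}

\begin{proposition}\label{prop:dim1}
If $\cha k=0$ and $\trdeg R\leq1$, then $\cM_R$ is Nori-uniformizable.
\end{proposition}

\begin{proof}
We may replace $R$ by the image of $\cO(M)$. Then $\cN=\cM_R$ is a separated Deligne--Mumford stack of finite type, whose moduli space is affine of dimension at most one. We look for an \'etale covering of $\cN$ with trivial stabilizers. Such a covering over $\overline k$ is defined over a finite extension of $k$, and \'etale coverings extend uniquely to thickenings. So we may assume that $k$ is algebraically closed and that $\cN$ is reduced. The case of dimension zero was treated in the previous proof.

Suppose first that $\cN$ is a smooth connected curve. It is then a gerbe over a stack of roots $\mathcal C$ of a smooth affine curve $C$, along points $c_i$ with multiplicities $e_i$ (\cite[Proposition 4.6]{BN} and \cite{GS}). The group $\Pic C$ is divisible, so there are cyclic coverings of $C$ of degree $e_i$, totally ramified at $c_i$ and \'etale elsewhere. Their fiber product is an \'etale covering of $\mathcal C$. We may thus assume that $\cN$ is a gerbe over $C$. After a further \'etale covering, its band is that of a constant group $\Lambda$. The gerbes with this band are classified by $H^2(C,Z(\Lambda))$ \cite[IV.3.3.3]{Giraud}, which vanishes for an affine curve. So $\cN\simeq C\times\B\Lambda$, and $C\lra\cN$ is the required covering.

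In general, let $\widetilde\cN\lra\cN$ be the normalization. Let $\mathcal D\subset\cN$ and $\widetilde{\mathcal D}\subset\widetilde\cN$ be the zero-dimensional substacks defined by the conductor. By the above, $\widetilde\cN$ and $\mathcal D$ have \'etale coverings with trivial stabilizers. Taking disjoint copies, we may give both the same constant degree $d$. The reduction of a connected component of $\widetilde{\mathcal D}$ has the form $\B\Lambda$. On it, each of the two coverings corresponds to a free $\Lambda$--set with $d$ elements, because the normalization morphism is representable. The two coverings are therefore isomorphic over $\widetilde{\mathcal D}$.

By Milnor patching \cite[Chapter IX, \S5]{Bass}, applied on affine \'etale charts, they glue to an \'etale covering of $\cN$. Its stabilizers are trivial both over $\mathcal D$ and over $\cN\setminus\mathcal D=\widetilde\cN\setminus\widetilde{\mathcal D}$.
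\end{proof}

\subsection{Characterization of uniformizable stacks}

\begin{theorem}\label{thm:main}
Let $\X$ be a quasi-compact and quasi-separated algebraic stack over $k$ with affine stabilizers, and put $R=\Gamma(\X,\cO_\X)$.
\begin{enumerate}
\item Assume that $\dim R=0$, or that $\cha k=0$ and $\trdeg R\leq1$. Then $\X$ is Nori-uniformizable if and only if it has enough essentially finite vector bundles.
\item For any $R$, the stack $\X$ is Nori-uniformizable if and only if it has enough isotrivially finite vector bundles.
\item For any $R$, the stack $\X$ has a free covering by an algebraic space if and only if it has enough finite vector bundles.
\end{enumerate}
If $\X$ has finite inertia, then in each part it suffices to consider the residual gerbes at closed points.
\end{theorem}

\begin{proof}
The three ``only if'' statements follow from Lemma \ref{lem:easy}.

Assume the condition on vector bundles in one of the three parts. It is imposed at all points, or at closed points if the inertia is finite. In part (1), Corollary \ref{cor:subbundle} lets us replace each essentially finite bundle by a finite one, since a subbundle restricts to a subrepresentation on every residual gerbe. In all cases, Lemma \ref{lem:faithful} then gives finite bundles $\cE_1,\dots,\cE_m$ such that the inertia acts faithfully on their sum. In part (2) they are isotrivially finite. Choose relations on them, isotrivial ones in part (2). We obtain a representable morphism to a stable quotient
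$$\X\,\lra\,\cM\,=\,\cR_{f_1,g_1}\times\dots\times\cR_{f_m,g_m}\, .$$

For (1), the composite $\X\lra M$ factors through $\spec R$. The induced morphism $\X\lra\cM_R$ is representable, and $\cM_R$ is Nori-uniformizable by Proposition \ref{prop:dim0} or \ref{prop:dim1}.

For (2), the image of $|\X|$ in $M$ is a finite set of closed points. Let $I\subset\cO(M)$ be its ideal. Since $\X$ is quasi-compact, the generators of $I$ become nilpotent in $R$. So $\X\lra M$ factors through the spectrum of an Artinian ring $R'=\cO(M)/I^N$, and we apply Proposition \ref{prop:dim0} to $\cM_{R'}$.

For (3), pull back to $\X$ the free covering of Proposition \ref{prop:git}.
\end{proof}

\subsection{Optimality of the hypothesis on global functions}

\begin{theorem}\label{thm:optimal}
Let $R$ be a $k$--algebra. Assume that
\begin{enumerate}
\item $\cha k=p>0$ and $\dim R\geq1$, or
\item $\cha k=0$, $R$ is finitely generated, and $\dim R\geq2$.
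\end{enumerate}
Then there is a tame stack $\X$, of finite presentation and with finite diagonal over $R$, such that $\Gamma(\X,\cO_\X)=R$, which has enough finite vector bundles and is not Nori-uniformizable.
\end{theorem}

\begin{proof}
(1) Choose primes $\mathfrak p\subsetneq\mathfrak q$ of $R$ and an element $t\in\mathfrak q\setminus\mathfrak p$. Let $A\subset\mathbb G_{a,R}$ be the Tate--Oort group defined by $z^p=t^{p-1}z$, and let $A^D$ be its Cartier dual. Form the Heisenberg group $H=\mu_p\times A\times A^D$, with product
$$(\zeta,a,\chi)(\zeta',a',\chi')\,=\,(\zeta\zeta'\chi'(a),\,a+a',\,\chi\chi')\, .$$
The regular representation of $H/\mu_p$ is a free $R$--module of rank $n=p^2$. It is faithful and fixes the constants, so it embeds $H/\mu_p$ in $\PGL_{n,R}$.

In the projective space of $n\times(n+1)$ matrices over $k$, let $Y$ be the open subset of matrices of rank $n$. Its complement has codimension two, and $\PGL_n$ acts freely on it. Put $\X=[Y_R/H]$. All its stabilizers are $\mu_p$, so it is tame, and $\Gamma(\X,\cO_\X)=R$. The covering $Y_R\lra\X$ is free, because $\cO(H)$ is a free $R$--module. So $\X$ has enough finite vector bundles.

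We first check that over an algebraically closed field $L\supset k$, every torsor on $Y_L$ under a finite $L$--group scheme is trivial (compare \cite[Chapter II]{Nori}). By Zariski--Nagata purity $Y_L$ is simply connected, so we may assume that the group is infinitesimal. The direct image $\cP$ of the structure sheaf of the torsor is then trivialized by a power of Frobenius. Since $Y_L$ has no non-zero $1$--forms, a trivial bundle has only one connection. By Cartier descent, $\cP$ itself is trivial. As $\Gamma(Y_L,\cO)=L$, the algebra $\cP$ is constant, and the torsor has a section.

Now consider a morphism $\X\lra\B G$ with $G$ finite over $k$. Choose a homomorphism $R\lra V$ to a valuation ring with algebraically closed fraction field $L$, such that the generic point maps to $\mathfrak p$ and the closed point to $\mathfrak q$. The induced $G$--torsor on $Y_V$ has a section over $Y_L$. This section extends to $Y_V$, because the torsor is finite and $Y_V$ is integral and normal. The $H$--equivariant structure is then given by a cocycle $H_V\times_k Y\lra G$. As $G$ is affine and $\Gamma(Y,\cO)=k$, the cocycle is a homomorphism
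$$\psi\,:\,H_V\,\lra\,G_V\, .$$
Its restriction to $\mu_p$ is the homomorphism induced on stabilizers.

The element $a\in A(V)$ given by $z=t$ reduces to the identity at the closed point, and hence so does $\psi(a)\in G(V)$. Since $G$ is finite over $k$ and $V$ is a local domain, this forces $\psi(a)=1$. Thus $\psi$ kills the commutators of $a$ with $A^D$, which are the elements $\chi(a)\in\mu_p$. Over $L$, the element $a$ generates $A_L\simeq\mathbb Z/p$, so $\chi\mapsto\chi(a)$ is an isomorphism $A^D_L\simeq\mu_p$. Hence $\psi_L$ kills $\mu_p$, and $\X\lra\B G$ is not representable.

\smallskip
(2) Let $C\subset\mathbb A^2_{\mathbb Q}$ be the nodal cubic $b^2=a^2(a+1)$. Let $\mathcal B$ be the stack obtained by extracting, \'etale locally, a square root of each branch of $C$ \cite[Theorem 4.1]{MO}. It is a smooth separated Deligne--Mumford stack with moduli space $\mathbb A^2$, to which it is isomorphic outside $C$. Near the node, it is \'etale locally $[\mathbb A^2/(\mu_2\times\mu_2)]$. The stabilizers act faithfully on the tangent spaces, so the frame bundle $U$ of $\mathcal B$ is an algebraic space. It is affine by Serre's criterion, since $U\lra\mathcal B$ is affine and $\Gamma(\mathcal B,-)$ is exact on quasi-coherent sheaves. So $\mathcal B=[U/\GL_2]$ is a stable quotient.

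Let $\Delta\subset\mathbb C^2$ be the bidisc $|a|<2$, $|b|<4$. We claim that $\pi_1(\Delta\setminus C)$ is cyclic. The curve $C\cap\Delta$ is a proper double cover of the disc $|a|<2$. By the Zariski--van Kampen argument, the group is generated by loops in any fiber with $a\neq0,-1$. Take this fiber close to $a=-1$. The loops can then be drawn in a small ball around the smooth point $(-1,0)$ of $C$. In that ball the complement of $C$ has cyclic fundamental group, which proves the claim.

Write $R=R_0\otimes_{k_0}k$, where $k_0\subset k$ is a finitely generated field and $R_0$ is a finitely generated $k_0$--algebra. Fix an embedding $k_0\subset\mathbb C$. Two algebraically independent elements of $R_0$ define a dominant morphism $\spec R_0\lra\mathbb A^2_{k_0}$. By generic smoothness, it has a holomorphic section near some point of $\mathbb Q^2$. After a rational translation and dilation, it has a holomorphic section over $\Delta$. Put
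$$\X_0\,=\,\mathcal B\times_{\mathbb A^2}\spec R_0\, ,\qquad \X\,=\,\X_0\otimes_{k_0}k\, .$$
The stack $\X$ is a stable quotient, so it has enough finite vector bundles by Proposition \ref{prop:git} and Lemma \ref{lem:easy}. It is tame, and its moduli space is $\spec R$, because moduli spaces of tame stacks commute with base change.

Suppose that $\X$ is Nori-uniformizable. The uniformizing torsor is defined over a finitely generated extension of $k_0$, to which we extend the embedding in $\mathbb C$. So $\X_0\otimes_{k_0}\mathbb C$ has a representable morphism to $\B G$ for a finite group $G$. Pull the torsor back along the holomorphic section. We get a $G$--torsor on the part of $\mathcal B^{\mathrm{an}}$ over $\Delta$, which near the node is induced by an injection $\mu_2\times\mu_2\lra G$. The loops around the two branches of the node then generate a non-cyclic subgroup of its monodromy group over $\Delta\setminus C$. This contradicts the claim.
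\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item For $R=k[t]$ in case (1), and for $R=k[a,b]$ with $\X=\mathcal B_k$ in case (2), the stack $\X$ is smooth and geometrically connected, hence inflexible. It satisfies every hypothesis of the theorem of \cite{BB1} except pseudo-properness.
\item Finite generation cannot be omitted in case (2). If $\cha k=0$ and $R$ is Henselian local, an affine \'etale chart of $\cM_R$ has a non-empty connected component finite over $R$, and this component is an \'etale covering. So for such $R$, of any dimension, having enough finite vector bundles implies Nori-uniformizability. We do not classify the non-finitely generated algebras of characteristic zero for which \eqref{star} holds.
\end{enumerate}
\end{remark}

\appendix

\section{Faithful vector bundles}

For stacks with finite inertia, related finiteness statements appear in \cite{BB1,BB2}.

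\begin{lemma}\label{lem:faithful}
Let $\X$ be a quasi-compact and quasi-separated stack with affine stabilizers, and let $\mathcal C$ be a class of vector bundles on it. Assume that $\X$ has enough bundles in $\mathcal C$; if the inertia is finite, assume this only at closed points. Then there are $\cE_1,\dots,\cE_m\in\mathcal C$ such that the inertia acts faithfully on $\bigoplus\cE_i$.
\end{lemma}

\begin{proof}
Let $N(\cE)\subset|\X|$ be the set of points whose stabilizer group scheme does not act faithfully on the fiber of $\cE$. Every $\cG_x$ has a faithful representation: choose one over a finite extension of $k(x)$ that neutralizes the gerbe, and take its direct image. If this representation is a subquotient of the restriction of $\cE$, then $x\notin N(\cE)$. So $\bigcap_{\cE\in\mathcal C}N(\cE)$ contains no point at which the hypothesis is made.

Let $T\lra\X$ be a smooth surjection with $T$ affine, and let $K\lra T$ be the kernel of the action of the inertia on $\cE_T$. If the inertia is finite, the preimage of $N(\cE)$ in $T$ is the support of the augmentation ideal of $K$, an $\cO_T$--module of finite type. So $N(\cE)$ is closed. A closed subset of the spectral space $|\X|$ without closed points is empty. Hence $\bigcap N(\cE)=\emptyset$ in all cases.

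In general $K\lra T$ is quasi-separated and of finite type. Its unit section $e$ is therefore of finite presentation, and $e(T)$ is constructible in $|K|$. The preimage of $N(\cE)$ in $T$ is the union of the support of $e^*\Omega_{K/T}$ and the image of $|K|\setminus e(T)$. It is thus closed in the constructible topology of $T$, which is compact. So there are $\cE_1,\dots,\cE_m\in\mathcal C$ with $\bigcap N(\cE_i)=\emptyset$.

The kernel of the action on $\bigoplus\cE_i$ is a group space of finite type with trivial fibers. It is unramified, so its unit section is a surjective open immersion, and the kernel is trivial.
\end{proof}

\section{Locally free kernels}

We will use McCoy's theorem in the following form. Let $\iota:A^c\lra A^a$ be a matrix over a ring $A$, and let $N$ be an $A$--module such that $\iota\otimes N$ is injective. Then no non-zero $n\in N$ is killed by all the minors of size $c$ of $\iota$. (Otherwise, take a minor of maximal size that does not kill $n$; Cramer's rule gives a non-zero element of the kernel.)

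\begin{lemma}\label{lem:kernel}
Let $B$ be a $k$--algebra which has dimension zero, or is finitely generated of dimension at most one. Let $\phi$ be a morphism of vector bundles on $\spec B$, and let $A$ be a $B$--algebra. If $\ker\phi_A$ is a vector bundle, then it is a subbundle.
\end{lemma}

\begin{proof}
Passing to principal open subsets, we may assume that there is an exact sequence
$$0\,\lra\,A^c\,\stackrel{\iota}{\lra}\,A^a\,\stackrel{\phi_A}{\lra}\,A^b\, .$$
Let $D$ be the ideal of minors of size $c$ of $\iota$. Put $X=\spec A$ and $X_1=X\setminus V(D)$, and write $H^i_D$ for cohomology with supports in $V(D)$. McCoy's theorem gives $H^0_D(A)=0$, hence $H^0_D(\operatorname{im}\phi_A)=0$. So $\iota\otimes H^1_D(A)$ is injective. Every element of $H^1_D(A)$ is killed by a power of $D$, so McCoy's theorem also gives $H^1_D(A)=0$. Thus
\begin{equation}\label{eq:hartogs}
\Gamma(X_1,\cO)\,=\,A\, .
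\end{equation}

Over $X_1$ the kernel is a subbundle. It defines a morphism $\gamma:X_1\lra\Gr$ to the Grassmannian over $B$. Also, $\phi$ factors over $X_1$ through an injection of a bundle of rank $a-c$ into $\cO^b$. So the minors of size $a-c+1$ of $\phi$ vanish on $X_1$. By McCoy's theorem again, the open subset $X_2\subset X_1$ where the minors of size $a-c$ generate the unit ideal is schematically dense.

Let $W\subset\spec B$ be the locally closed subscheme defined by these two conditions on minors. The kernel of $\phi_W$ is a subbundle whose formation commutes with base change. It embeds $W$ in $\Gr$; let $\overline W$ be the schematic closure. The restriction of $\gamma$ to $X_2$ factors through $W$, so $\gamma$ factors through $\overline W$.

The scheme $\overline W$ is affine. Indeed, if $\dim B=0$, then quasi-compact open subsets of $\spec B$ are closed, so $W$ is closed and $\overline W=W$. In the other case, each irreducible component of $\overline W$ is a point or a curve not contracted in $\spec B$, so the projective morphism $\overline W\lra\spec B$ is finite.

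By \eqref{eq:hartogs}, the morphism $\gamma$ therefore extends to $X$. We get a subbundle of $\cO_X^a$ that agrees with $\ker\phi_A$ over $X_1$. By \eqref{eq:hartogs} again, a vector bundle on $X$ has the same sections over $X$ and over $X_1$. Hence this subbundle is $\ker\phi_A$.
\end{proof}

\end{document}
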